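\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[french,english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\La}{\mathcal{L}}

\title{A Short Proof of the Bakhtin--Mart\'\i nez Characterization of Harmonic Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Bakhtin and Mart\'\i nez, the harmonic measures of a compact lamination by hyperbolic Riemann surfaces correspond bijectively to the measures on its unit tangent bundle that the geodesic and stable horocycle flows preserve. We give an elementary proof which uses no Brownian motion, no disintegration of measures and no Poisson representation.
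\end{abstract}
\begin{otherlanguage}{french}
\begin{abstract}
D'apr\`es un th\'eor\`eme de Bakhtin et Mart\'\i nez, les mesures harmoniques d'une lamination compacte par surfaces de Riemann hyperboliques sont en bijection avec les mesures sur son fibr\'e unitaire tangent que pr\'eservent les flots g\'eod\'esique et horocyclique stable. Nous en donnons une preuve \'el\'ementaire, sans mouvement brownien, sans d\'esint\'egration de mesures et sans repr\'esentation de Poisson.
\end{abstract}
\end{otherlanguage}

\section*{Introduction}

This note concerns the relation between the leafwise Laplacian of a compact lamination $\La$ by hyperbolic Riemann surfaces and the dynamics on its unit tangent bundle $\pi:T^1\La\to\La$. The Laplacian defines Garnett's \emph{harmonic measures} on $\La$ (see \cite{Garnett}). The geodesic and stable horocycle flows define an action of the affine group on $T^1\La$. Our purpose is to give a simple proof of the following result of Bakhtin and Mart\'\i nez \cite{BM}, which settled a conjecture of Bonatti.

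\begin{maintheorem}
A probability measure $\mu$ on $\La$ is harmonic if and only if $\mu=\pi_*\nu$ for some measure $\nu$ on $T^1\La$ preserved by the geodesic flow and by the stable horocycle flow. In that case there is exactly one such $\nu$.
\end{maintheorem}

The ``if'' part is due to Mart\'\i nez \cite{Martinez}. In \cite{BM}, the existence of $\nu$ rests on Garnett's ergodic theorem, on a horocycle-invariant lift constructed in \cite{Martinez}, and on a heat kernel estimate derived from Girsanov's theorem. Uniqueness is obtained there from the theorems of Rokhlin and Herglotz.

Shorter arguments, valid for more general leaves, were found by Connell and Mart\'\i nez \cite{CM} and by Alvarez \cite{Alvarez}, who credits a suggestion of Brunella. They disintegrate $\mu$ in flow boxes, use Garnett's theorem that the conditional measures have harmonic densities, and continue these densities along almost every leaf. The lift is then assembled from their Poisson representations. One can also go through the bijection between stationary measures and measures invariant under a minimal parabolic subgroup, which comes from Furstenberg's boundary theory \cite{F1,F2,NZ}. The connection between harmonic and stationary measures is noted in \cite{CM} and exploited in \cite{Arosemena}.

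The proof below needs none of these results. Apart from Candel's theorem, which makes the flows continuous and is part of the setting, it uses calculus and the weak-* compactness of the set of probability measures. We view a unit vector $v$ as a covering map from the upper half-plane $\HH$ onto its leaf, and consider the following property of a measure $\lambda$ on $T^1\La$:
\begin{equation}
\int f(v(z))\,d\lambda(v)=\int f\,d\mu\qquad\text{for all } f\in C(\La)\text{ and all }z\in\HH.
\tag{$*$}
\end{equation}

In Section 1 we observe that an invariant lift of $\mu$ satisfies $(*)$, and that $(*)$ forces $\mu$ to be harmonic. In the other direction, we produce $\nu$ by averaging the rotation-invariant lift $m$ of $\mu$ over the affine group. This works provided $m$ satisfies $(*)$, which is Theorem 2. Section 2 proves that theorem by inserting an explicit test function in the definition of a harmonic measure. In Section 3 we recover $\nu$ as the limit of $m$ under the backward geodesic flow, which gives uniqueness. Section 4 comments on the hypotheses.

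The individual devices are classical, and our contribution is the short route through them. Averaging over the affine group and contracting the circle at infinity are the mechanisms behind Furstenberg's bijection. The computation in Section 2 uses the symmetry of a kernel depending only on distance, as in Selberg's theory of point-pair invariants \cite{Selberg}. We claim no novelty for the statement of Theorem 2, which is a mean value property; for circle averages of harmonic measures, compare \cite[Lemma 2.10]{Nguyen}.

\section{From invariant measures to harmonic measures and back}

\subsection{Unit vectors as covering maps}

The compact metrizable space $\La$ is covered by flow boxes $D\times T$, with $D$ a disk in $\C$, whose transition maps preserve the plaques $D\times\{\tau\}$ and are holomorphic on them. Every leaf is assumed to be covered by $\HH$, and carries its Poincar\'e metric, of curvature $-1$. We write $d$ and $dA$ for hyperbolic distance and area in $\HH$. All measures are Borel.

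Given a unit vector $v$ tangent to a leaf $L$, exactly one holomorphic covering map $\HH\to L$ sends the upward unit vector at $i$ to $v$. We denote this map by $v$ as well. It is a local isometry, and $\pi(v)=v(i)$. The group $G=PSL(2,\R)$ acts on $T^1\La$ on the right, by $v\mapsto v\circ\gamma$. The geodesic and stable horocycle flows are
$$(g_sv)(z)=v(e^sz),\qquad (h_sv)(z)=v(z+s).$$
A measure is therefore preserved by both flows exactly when it is invariant under the affine group
$$B=\{z\mapsto yz+x:\ y>0,\ x\in\R\},$$
which is the stabilizer of $\infty$ in $G$.

Candel's theorem \cite{Candel} states that the Poincar\'e metric and its leafwise derivatives are continuous on $\La$. Thus $T^1\La$ is a compact circle bundle over $\La$, the action of $G$ is continuous, and so is the map $(v,z)\mapsto v(z)$.

The fibers of $\pi$ are the orbits of the group $K\subset G$ of rotations about $i$. Let $d\kappa$ be the Haar probability measure of $K$. The \emph{rotation-invariant lift} of a probability measure $\mu$ on $\La$ is the measure $m$ defined, for $F\in C(T^1\La)$, by
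\begin{equation}\label{eq:lift}
\int F\,dm=\int \overline F\,d\mu,\qquad\text{where}\quad \overline F(\pi(v))=\int_K F(v\circ\kappa^{-1})\,d\kappa .
\end{equation}
It is $K$-invariant, and $\pi_*m=\mu$.

\subsection{Test functions and harmonic measures}

A \emph{test function} is a continuous function $f:\La\to\R$ whose leafwise derivatives of order at most $2$ exist and are continuous in each flow box. Equivalently:
\begin{quote}
(T) The $z$-derivatives of $f(v(z))$ of orders $0$, $1$ and $2$ exist and are jointly continuous in $(v,z)$.
\end{quote}
Indeed, in a flow box we have locally $v(z)=(\zeta_v(z),\tau_v)$, with $\zeta_v$ holomorphic and $\zeta_v'\neq0$. By Cauchy's formula the derivatives of $\zeta_v$ are continuous in $(v,z)$. The chain rule then expresses each of the two families of derivatives in terms of the other, with continuous coefficients.

The leafwise Laplacian satisfies $(\Delta f)\circ v=\Delta(f\circ v)$, where the operator on the right is the hyperbolic Laplacian of $\HH$. A probability measure $\mu$ is \emph{harmonic} if $\int\Delta f\,d\mu=0$ for every test function $f$. The other customary definitions give the same measures; see Section 4.1.

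\begin{proposition}
If $\nu$ is a $B$-invariant probability measure on $T^1\La$, then $\mu=\pi_*\nu$ is harmonic.
\end{proposition}

{\sc Proof.} Given $z\in\HH$, choose $b\in B$ with $b(i)=z$. Then $v(z)=\pi(v\circ b)$, so for every test function $f$ the invariance of $\nu$ gives
$$\int f(v(z))\,d\nu(v)=\int f\,d\mu .$$
The right side does not depend on $z$. By (T) we may take the Laplacian at $z=i$ under the integral sign, and we obtain $\int\Delta f\,d\mu=0$. $\square$

\subsection{Averaging over the affine group}

Now let $\mu$ be harmonic, with rotation-invariant lift $m$. Put $b_{x,t}(z)=e^{-t}z+x$, and define probability measures $\nu_n$ on $T^1\La$ by
$$\int F\,d\nu_n=\frac1n\int_0^n\!\int_0^1\left(\int F(v\circ b_{x,t})\,dm(v)\right)dx\,dt .$$
By compactness, the sequence $(\nu_n)$ has a weak-* limit point $\nu$.

\begin{theorem}
The measure $\nu$ is $B$-invariant, and $\pi_*\nu=\mu$.
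\end{theorem}

{\sc Proof of Theorem 1.} We have
$$g_s(v\circ b_{x,t})=v\circ b_{x,\,t-s},\qquad h_s(v\circ b_{x,t})=v\circ b_{x+se^{-t},\,t}.$$
So replacing $F$ by $F\circ g_s$ shifts the interval of integration in $t$ by $-s$, and replacing $F$ by $F\circ h_s$ shifts the interval of integration in $x$ by $se^{-t}$. If $F$ is continuous and $|F|\le1$, it follows that
$$\left|\int (F\circ g_s-F)\,d\nu_n\right|\le\frac{2|s|}{n},\qquad
\left|\int (F\circ h_s-F)\,d\nu_n\right|\le\frac1n\int_0^n2|s|e^{-t}\,dt\le\frac{2|s|}{n}.$$
Hence both flows preserve $\nu$.

It remains to check that $\pi_*\nu_n=\mu$ for every $n$. For $F=f\circ\pi$, the inner integral in the definition of $\nu_n$ is $\int f(v(x+ie^{-t}))\,dm(v)$. It equals $\int f\,d\mu$ by the following mean value property.

\begin{theorem}
If $\mu$ is harmonic, then for all $f\in C(\La)$ and $z\in\HH$,
$$\int f(v(z))\,dm(v)=\int f\,d\mu .$$
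\end{theorem}

We prove it in the next section. $\square$

\section{The mean value property}

Recall that in geodesic polar coordinates $(r,\theta)$ about any point of $\HH$, the area element is $\sinh r\,dr\,d\theta$, and a radial function $k(r)$ has Laplacian $(k'(r)\sinh r)'/\sinh r$.

\medskip
{\sc Proof of Theorem 2.} Since $m$ is $K$-invariant, we can write
$$\int f(v(z))\,dm(v)=u(d(i,z)),$$
where $u$ is continuous on $[0,\infty)$ and $u(0)=\int f\,d\mu$. We must show that $u$ is constant.

Let $\chi$ be a smooth function with compact support in $(0,\infty)$, and put
$$k(r)=-\int_r^\infty\frac{\chi(\rho)}{\sinh\rho}\,d\rho .$$
This function is constant near $0$ and vanishes for large $r$. In particular $k(d(z,w))$ is smooth on $\HH\times\HH$. Polar coordinates about $w$ give
\begin{equation}\label{eq:kernel}
\Delta_z\,k(d(z,w))=\frac{\chi'(r)}{\sinh r},\qquad r=d(z,w),
\end{equation}
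where the right side is read as $0$ at $r=0$.

Define $\varphi:\La\to\R$ by
$$\varphi(v(z))=\int_{\HH} k(d(z,w))\,f(v(w))\,dA(w).$$
This is unambiguous. If $v_1(z_1)=v(z)$, uniqueness of the universal covering gives $\gamma\in G$ with $v_1=v\circ\gamma$ and $\gamma(z_1)=z$, and $\gamma$ preserves $d$ and $dA$. Derivatives in $z$ fall on the smooth kernel, so $\varphi$ satisfies (T) and is a test function. By \eqref{eq:kernel},
$$(\Delta\varphi)(\pi(v))=\int_{\HH}\frac{\chi'(d(i,w))}{\sinh d(i,w)}\,f(v(w))\,dA(w).$$
Integrate this with respect to $m$. Using the harmonicity of $\mu$ on the left, and Fubini's theorem and polar coordinates about $i$ on the right, we get
$$0=\int_{\HH}\frac{\chi'(d(i,w))}{\sinh d(i,w)}\,u(d(i,w))\,dA(w)=2\pi\int_0^\infty\chi'(r)\,u(r)\,dr .$$
As $\chi$ is arbitrary, the continuous function $u$ has zero weak derivative on $(0,\infty)$. Therefore it is constant. $\square$

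\section{Uniqueness of the invariant lift}

The measure $m$ depends only on $\mu$, so uniqueness is a consequence of the following formula.

\begin{theorem}
Let $\nu$ be a $B$-invariant probability measure on $T^1\La$, and let $m$ be the rotation-invariant lift of $\mu=\pi_*\nu$. Then, in the weak-* topology,
$$\nu=\lim_{t\to+\infty}(g_{-t})_*m .$$
\end{theorem}

{\sc Proof.} Fix $F\in C(T^1\La)$. The integral $\int F(v\circ\gamma^{-1})\,d\nu(v)$ is continuous in $\gamma\in G$, and is unchanged when $\gamma$ is replaced by $\gamma b$ with $b\in B$. Hence there is a continuous function $\psi$ on the circle $G/B=\R\cup\{\infty\}$ such that
$$\int F(v\circ\gamma^{-1})\,d\nu(v)=\psi(\gamma(\infty)).$$
In particular $\psi(\infty)=\int F\,d\nu$.

For $\kappa\in K$ we have $g_{-t}(v\circ\kappa^{-1})=v\circ\gamma^{-1}$, where $\gamma(z)=e^t\kappa(z)$. Applying \eqref{eq:lift} to $F\circ g_{-t}$, with $\mu=\pi_*\nu$, we find
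$$\int F\circ g_{-t}\,dm=\int_K\!\int F\big(g_{-t}(v\circ\kappa^{-1})\big)\,d\nu(v)\,d\kappa=\int_K\psi\big(e^t\kappa(\infty)\big)\,d\kappa .$$
As $t\to+\infty$, the point $e^t\kappa(\infty)$ tends to $\infty$, except for the single rotation $\kappa$ with $\kappa(\infty)=0$. By dominated convergence, the last integral tends to $\psi(\infty)$. $\square$

\medskip
Proposition 1, Theorem 1 and Theorem 3 together prove the Main Theorem.

\begin{remark}
The flip $v\mapsto -v$ preserves the fibers of $\pi$, reverses the geodesic flow and exchanges the two horocycle flows. So the Main Theorem also holds with the unstable horocycle flow in place of the stable one.
\end{remark}

\section{Remarks on the hypotheses}

Nothing in this section is needed for the proof above.

\subsection{Other definitions of harmonic measure}

The functions $\varphi$ of Section 2 have continuous leafwise derivatives of all orders, so it suffices to test harmonicity on such functions. A much larger class can also be allowed. Let $\mu$ be harmonic, and let $f$ be any Borel function, $C^2$ along the leaves, with $f$ and $\Delta f$ in $L^1(\mu)$. Theorem 2 says that each map $v\mapsto v(z)$ sends $m$ to $\mu$. Taking $\eta\in C_c^\infty(\HH)$ with $\int\eta\,dA=1$ and integrating by parts, we obtain
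$$\int\Delta f\,d\mu=\iint\eta\,\Delta(f\circ v)\,dA\,dm=\iint(\Delta\eta)\,(f\circ v)\,dA\,dm=\int f\,d\mu\int\Delta\eta\,dA=0 .$$

Similarly, integrating the identity of Theorem 2 against the heat kernel of $\HH$ based at $i$ shows that the leafwise heat semigroup preserves $\mu$. Conversely, a measure preserved by that semigroup is harmonic, by differentiation at time $0$. This recovers the equivalence proved in \cite{Garnett}.

\subsection{Noncompact laminations}

It is remarked in \cite{BM}, with a view to Riccati and Hilbert modular foliations, that the correspondence does not depend on compactness. Our proof also extends. Suppose that $\La$ is locally compact, separable and metrizable, and that the Poincar\'e metric and the action of $G$ are continuous. Define harmonic probability measures by means of compactly supported test functions, and take $f$ and $F$ with compact support throughout.

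For compact sets $C\subset\La$ and $Q\subset\HH$, the set of $v$ such that $v(Q)$ meets $C$ is compact. Indeed, it is the image of $\pi^{-1}(C)\times\{b\in B: b(i)\in Q\}$ under $(v,b)\mapsto v\circ b^{-1}$. This justifies the differentiation in Proposition 1 and shows that $\varphi$ has compact support. The measures $\nu_n$ all project to $\mu$ under the proper map $\pi$, so they are tight and have a limit point which is a probability measure. The rest of the argument is unchanged.

\end{document}
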